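\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dif}{Diff}
\DeclareMathOperator{\supp}{supp}
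\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Dirac physical measures on surfaces]{Dirac physical measures of generic surface diffeomorphisms are supported on sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Dirac physical measure of a $C^1$ generic surface diffeomorphism is supported on a sink. This settles, in dimension two, a conjecture of Guarino, Guih\'eneuf and Santiago. It follows from a stronger fact: generically, the set of points whose orbit accumulates on a given saddle has zero Lebesgue measure, unless the homoclinic class of the saddle is Lyapunov stable. We also construct a $C^\infty$ surface diffeomorphism with a saddle fixed point whose statistical basin is nowhere dense and has positive Lebesgue measure. Such an example was known only in class $C^1$.
\end{abstract}

\maketitle
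\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f$ be a diffeomorphism of a closed manifold $M$, and let $m$ be the normalised Lebesgue measure. The statistics of a point $x$ are recorded by the set $\cM(x)$ of its \emph{asymptotic measures}, the weak-* accumulation points of $\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}$. An invariant probability measure $\mu$ is \emph{physical} if its \emph{statistical basin}
\[\cB_f(\mu)=\{x\in M;\ \cM(x)=\{\mu\}\}\]
has positive Lebesgue measure. Describing the physical measures of typical systems is a central part of the programme of Palis \cite{Pa}.

We call \emph{Dirac measure} the invariant probability $\delta_{O(p)}$ carried by a periodic orbit $O(p)$. It is physical when $p$ is a sink, but it may also be physical when $p$ is a saddle. The classical example is the figure-eight attractor (see \cite{Yo}). Others come from wandering domains near homoclinic tangencies \cite{CV,KS,KNS}, and in this way the phenomenon occurs densely in certain open sets of diffeomorphisms. Guarino, Guih\'eneuf and Santiago conjectured that it is nevertheless exceptional.

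\begin{conj}[\cite{GGS}]\label{conj}
For $f$ in a residual subset of $\dif^1(M)$, no Dirac measure on a saddle is physical.
\end{conj}

Santiago \cite{Sa} excluded basins which are dense in $M$, and \cite{GGS} excluded basins which are dense in some open set. Both proofs use this density to show that the homoclinic class of the saddle is Lyapunov stable, and then apply the entropy estimate of \cite{CCE}. They say nothing about nowhere dense basins, which do exist by the second main result of \cite{GGS}. Our first result proves the conjecture on surfaces, with no assumption on the basin.

\begin{maintheorem}\label{mt.dirac}
Let $M$ be a closed surface. There is a residual set $\cR\subset\dif^1(M)$ such that every Dirac physical measure of every $f\in\cR$ is supported on a sink. More precisely, for Lebesgue almost every $x$ and every $\mu\in\cM(x)$:
\begin{enumerate}
\item $\mu$ has no atom at a dissipative saddle;
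\item if $\mu$ is purely atomic, then $x$ lies in the basin of a sink.
\end{enumerate}
\end{maintheorem}

The second item also rules out, generically, the historic behaviour of Bowen's eye, in which time averages oscillate between saddles. For diffeomorphisms with finitely many sinks, the behaviour of almost every point is described by Ara\'ujo's theorem \cite{Ar}. Theorem~\ref{mt.dirac} would also follow from the $C^1$ density of hyperbolicity on surfaces, which to our knowledge is still open. The proof given here makes no assumption on the number of sinks or on tangencies. It rests on the following statement, which does not involve time averages.

\begin{maintheorem}\label{mt.omega}
Let $M$ be a closed surface. For $f$ in a residual subset of $\dif^1(M)$ and every saddle $p$ of $f$, either the homoclinic class $H(p)$ is Lyapunov stable, or
\[m\big(\{x\in M;\ p\in\omega(x)\}\big)=0.\]
In particular, a dissipative saddle on which a set of positive measure accumulates belongs to a hyperbolic attractor.
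\end{maintheorem}

The analogous dichotomy with ``meagre'' in place of ``of zero measure'' follows from \cite{MP,BC}. To pass from category to measure we must move a set of positive measure with a single perturbation, whereas the connecting lemma moves one orbit.

Here is the idea. If $H(p)$ is not Lyapunov stable, then $W^u(p)$ meets the basin of a trapping region $U$ which avoids $p$. The area of this basin is lower semicontinuous in $f$, so it is enough to increase it by a definite amount with arbitrarily small perturbations. Orbits accumulating on $p$ cross a thin strip along a fundamental domain of $W^s(p)$, and we push this strip into the basin of $U$. The difficulty is that the push has to be switched off at the ends of the strip. An orbit which first arrives near an end is not captured, but it is displaced enough for us to lose track of it. We therefore place the ends at transverse homoclinic points. An orbit passing extremely close to such an end has just come from a neighbourhood of $p$, so it has already crossed the strip. At intermediate distances a very steep cut-off is needed, and we carry out the push earlier, along the past of the homoclinic orbit, where hyperbolicity makes the cut-off gentle. Spreading a perturbation along an orbit goes back to Pugh \cite{Pu}, and the use of invariant curves as barriers in the plane is in the spirit of Pixton \cite{Pi}.

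Our last result concerns the example of \cite{GGS}. It is $C^1$ but not $C^2$, and the existence of a smooth one was left open there.

\begin{maintheorem}\label{mt.example}
Every closed surface carries a $C^\infty$ diffeomorphism $f$ with a saddle-type hyperbolic fixed point $p$ such that $\cB_f(\delta_p)$ is nowhere dense and has positive Lebesgue measure.
\end{maintheorem}

The construction differs from the one in \cite{GGS}, and its saddle has Jacobian one. Orbits drift slowly towards a homoclinic loop through infinitely many resonances, each of which captures a small open set of them. This is a version of the classical mechanism of capture into resonance \cite{Ne}.

We do not prove Conjecture~\ref{conj} in dimension three or more. There we only observe that a generic counterexample must be accumulated by sinks (Proposition~\ref{p.higher}).

\subsection{Organization of the paper}
Section~\ref{s.generic} collects the generic tools and reduces Theorems~\ref{mt.dirac} and~\ref{mt.omega} to a perturbative statement, which is proved in Section~\ref{s.push}. Section~\ref{s.example} contains the smooth example and is independent of the others. Section~\ref{s.higher} discusses higher dimensions.

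\section{Generic diffeomorphisms: proof of Theorems~\ref{mt.dirac} and~\ref{mt.omega}}\label{s.generic}

\subsection{Notations and definitions}
In this section and the next, $M$ is a closed surface.

\subsubsection{Saddles}
A \emph{saddle} is a hyperbolic periodic point $p$ which is neither a sink nor a source. Its period is $\pi(p)$, and it is \emph{dissipative} if $|\det Df^{\pi(p)}(p)|<1$. Its stable and unstable \emph{branches} are the components of $W^s(p)\setminus\{p\}$ and of $W^u(p)\setminus\{p\}$. The \emph{homoclinic class} $H(p)$ is the closure of the set of transverse intersections of $W^s(O(p))$ with $W^u(O(p))$. We write
\[Z(f,p)=\{x\in M;\ p\in\omega(x)\}.\]
By second countability, there are countably many open sets $\cO\subset\dif^1(M)$, each with a saddle $p_g$ and a labelling of its branches depending continuously on $g\in\cO$, such that every saddle of every diffeomorphism appears in one of them. We call them \emph{continuations}.

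\subsubsection{Trapping regions}
A compact invariant set is \emph{Lyapunov stable} if it has arbitrarily small forward invariant neighbourhoods. An open set $U$ is a \emph{trapping region} if $f(\overline U)\subset U$. Finite unions and intersections of trapping regions are trapping regions.

We write $a\dashv b$ if for every $\eps>0$ there is an $\eps$-pseudo-orbit of positive length from $a$ to $b$. The \emph{chain class} of $p$ is $\{z;\ p\dashv z\text{ and }z\dashv p\}$. It contains every $\omega$-limit set which contains $p$. The endpoints of the $\eps$-pseudo-orbits starting at $a$ form a trapping region. Hence:
\begin{equation}\label{e.conley}
\text{if $a\not\dashv b$, some trapping region contains $f(a)$ but not $b$.}
\end{equation}

\subsection{Tools for the proof}

\subsubsection{Generic results}

\begin{theorem}\label{t.generic}
For $f$ in a residual subset of $\dif^1(M)$:
\begin{enumerate}
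\item every periodic point is hyperbolic, with $|\det Df^{\pi(p)}(p)|\ne1$ (Kupka--Smale);
\item the chain class of any saddle $p$ is $H(p)$ \cite{BC};
\item the closure of $W^u(O(p))$ is Lyapunov stable for any saddle $p$ \cite{CMP,BC};
\item a Lyapunov stable homoclinic class containing a dissipative periodic point is a hyperbolic attractor (\cite{Po}, using \cite{PS}).
\end{enumerate}
\end{theorem}

\begin{theorem}[Connecting lemma \cite{Ha,WX}]\label{t.connecting}
Let $z$ be a non-periodic point of $f$ and $\cU$ a neighbourhood of $f$. There is $n\ge1$ such that every neighbourhood $B$ of $z$ contains a neighbourhood $B'$ of $z$ with the following property. Suppose that $a,b$ lie outside the tube $\bigcup_{|j|\le n}f^j(B)$, and that the forward orbit of $a$ and the backward orbit of $b$ meet $B'$. Then $b$ is in the forward orbit of $a$ for some $g\in\cU$ equal to $f$ outside the tube.
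\end{theorem}

We need a standard consequence which keeps track of the branches.

\begin{lemma}\label{l.branch}
For generic $f$, every branch of a saddle $p$ which meets $H(p)$ contains a transverse homoclinic point.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat a stable branch $\Gamma$ in a continuation $\cO$. The set $\mathcal H\subset\cO$ of diffeomorphisms with a transverse homoclinic point on $\Gamma$ is open, so its boundary is nowhere dense. It is thus enough to show that $f\in\overline{\mathcal H}$ whenever there is $z\in\Gamma\cap H(p)$.

Apply Theorem~\ref{t.connecting} at $z$. Choose $B$ and the local stable and unstable manifolds of $O(p)$ so small that the tube is disjoint from these manifolds. Since $W^u(O(p))$ accumulates on $z$, some point $a$ of the local unstable manifold has a forward iterate in $B'$. Let $b\in\Gamma$ be a forward iterate of $z$ in the local stable manifold. For the perturbed map, $b$ is a homoclinic point on $\Gamma$, and a further perturbation makes it transverse.
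\end{proof}

Let $\cR_0$ be a residual set on which Theorem~\ref{t.generic} and Lemma~\ref{l.branch} hold.

\subsubsection{Entropy and volume estimates}
The next two results hold in every dimension. The first extends \cite{CCE}.

\begin{theorem}[{Crovisier--Yang--Zhang \cite[Theorem F]{CYZ}}]\label{t.cyz}
Let $\Lambda$ be a compact invariant set of $f\in\dif^1(M)$ with a dominated splitting $E\oplus F$. For Lebesgue almost every $x$ with $\omega(x)\subset\Lambda$, every $\mu\in\cM(x)$ satisfies $h_\mu(f)\ge\int\log|\det Df|_F|\,d\mu$.
\end{theorem}

\begin{lemma}[Ara\'ujo \cite{Ar}, see \cite{Sa}]\label{l.jac}
For Lebesgue almost every $x$, every $\mu\in\cM(x)$ satisfies $\int\log|\det Df|\,d\mu\le0$.
\end{lemma}

\begin{proof}
Since $\int|\det Df^n|\,dm=1$, the Borel--Cantelli lemma gives $|\det Df^n(x)|\le n^2$ for almost every $x$ and all large $n$.
\end{proof}

\subsubsection{A perturbative result}
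When an open set $U$ is fixed, we write
\[\cE(g)=\bigcup_{n\ge0}g^{-n}(U).\]
This set is open, and it is invariant if $U$ is a trapping region for $g$.

\begin{definition}\label{d.adapted}
Let $U,U'$ be trapping regions of $f$, and $p$ a saddle with $O(p)\cap\overline U=\emptyset$ and $O(p)\subset U'$. A \emph{gate} is a point of $W^s(p)$ which is either a transverse homoclinic point (a \emph{homoclinic gate}) or has a backward iterate outside $\overline{U'}$ (an \emph{outer gate}). The pair $(U,U')$ is \emph{adapted} to $(f,p)$ if each unstable branch of $p$ meets $\cE(f)$ and each stable branch contains a gate.
\end{definition}

Being adapted is an open condition on $f$. The image of a gate under $f^{\pi(p)}$ is a gate of the same kind.

\begin{lemma}\label{l.adapted}
If $f\in\cR_0$ and $H(p)$ is not Lyapunov stable, there is an adapted pair. Both of its sets can be taken to be finite unions of elements of a fixed countable base of $M$.
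\end{lemma}

\begin{proof}
If a point $z\in W^u(p)$ is not in $H(p)$, then $z\not\dashv p$ by Theorem~\ref{t.generic}(2). By \eqref{e.conley}, $f(z)$ lies in a trapping region whose closure misses $O(p)$. Choose such a region for each unstable branch not contained in $H(p)$, and let $U$ be their union. There is at least one such branch, by Theorem~\ref{t.generic}(3). An unstable branch contained in $H(p)$ has a transverse homoclinic point by Lemma~\ref{l.branch}. By the inclination lemma its iterates accumulate on all of $W^u(p)$, so it meets $\cE(f)$ too.

If a point $z\in W^s(p)$ is not in $H(p)$, then $p\not\dashv z$. By \eqref{e.conley}, some trapping region contains $O(p)$ and does not have $f^{-1}(z)$ in its closure. Choose one for each stable branch not contained in $H(p)$, and let $U'$ be their intersection ($U'=M$ if there is none). These branches have outer gates, and the others have homoclinic gates by Lemma~\ref{l.branch}.

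Finally, $U$ may be replaced by any open set between the compact set $f(\overline U)$ and $U$, and likewise for $U'$.
\end{proof}

The following proposition is the core of the paper.

\begin{prop}\label{p.key}
Let $(U,U')$ be adapted to $(f,p)$, let $\cU$ be a neighbourhood of $f$ in $\dif^1(M)$, and let $\eps>0$. There exist a non-empty open set $\cV\subset\cU$, a diffeomorphism $\Phi$ of $M$ and an open set $W\subset M$ with $m(W)<\eps$, such that every $g\in\cV$ satisfies
\[g\circ\Phi\in\cU\qquad\text{and}\qquad \big(Z(g,p_g)\cap U'\big)\setminus W\ \subset\ \cE(g\circ\Phi).\]
\end{prop}

\subsection{Proof of Theorem~\ref{mt.omega}}
Fix a continuation $\cO$. We must show that the set $\cN$ of those $g\in\cO\cap\cR_0$ for which $H(p_g)$ is not Lyapunov stable and $m(Z(g,p_g))>0$ is meagre.

If $g\in\cN$ and $(U,U')$ is adapted, every orbit in the invariant set $Z(g,p_g)$ enters $U'$. Hence $m(Z(g,p_g)\cap U')>0$. By Lemma~\ref{l.adapted}, $\cN$ is therefore covered by countably many sets of the form
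\[\cN'=\{g\in\cO;\ (U,U')\text{ is adapted to }(g,p_g)\text{ and }m(Z(g,p_g)\cap U')\ge a\},\]
with $a>0$. We show that each of them is nowhere dense.

Suppose that $\cN'$ is dense in a non-empty open set $\cU_0\subset\cO$, and put $e=\sup_{g\in\cU_0}m(\cE(g))$. Choose $g_0\in\cU_0$ and a compact set $C\subset\cE(g_0)$ with $m(C)>e-a/2$. By compactness, $C\subset\cE(g)$ for all $g$ in an open neighbourhood $\cU\subset\cU_0$ of $g_0$. Apply Proposition~\ref{p.key} to some $f\in\cU\cap\cN'$ with $\eps=a/2$, and pick $g\in\cV\cap\cN'$.

The set $Z(g,p_g)$ is disjoint from $\cE(g)$, because $U$ is trapping for $g$ and $p_g\notin\overline U$. In particular it is disjoint from $C$. Since $g\circ\Phi\in\cU$, the set $\cE(g\circ\Phi)$ contains both $C$ and $(Z(g,p_g)\cap U')\setminus W$. Thus
\[m(\cE(g\circ\Phi))\ge m(C)+a-m(W)>e,\]
a contradiction. The last assertion of the theorem follows from Theorem~\ref{t.generic}(4). \qed

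\subsection{Proof of Theorem~\ref{mt.dirac}}
Let $f\in\cR_0$ satisfy Theorem~\ref{mt.omega}. It has countably many periodic points, so we may discard a null set for each of them.

Suppose that $\mu\in\cM(x)$ has an atom at a dissipative saddle $p$. Then $p\in\omega(x)$. Outside a null set of $x$, this implies that $H(p)$ is a hyperbolic attractor, and $\omega(x)\subset H(p)$. Write $\mu=t\,\delta_{O(p)}+(1-t)\nu$ with $t>0$ and $\nu$ an invariant probability on $H(p)$. Entropy is affine, so Ruelle's inequality gives
\[h_\mu(f)=(1-t)h_\nu(f)\le(1-t)\int\log\|Df|_{E^u}\|\,d\nu<\int\log\|Df|_{E^u}\|\,d\mu.\]
By Theorem~\ref{t.cyz} this happens only for a null set of $x$, which proves (1).

A purely atomic invariant measure is a countable convex combination of Dirac measures. If $\mu\in\cM(x)$ is purely atomic and $x$ is typical, then Lemma~\ref{l.jac} and Theorem~\ref{t.generic}(1) give an atom $p$ of $\mu$ with $|\det Df^{\pi(p)}(p)|<1$. By (1) it is not a saddle, so it is a sink. Since $p\in\omega(x)$, this proves (2), and hence the assertion on physical measures. \qed

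\section{Pushing orbits into a trapping region: proof of Proposition~\ref{p.key}}\label{s.push}

We may assume that $\cU$ is open and that $(U,U')$ is adapted to $(g,p_g)$ for all $g\in\cU$. We are then free to replace $f$ by any element of $\cU$. We first pass to an affine model and construct $\Phi$ for it. A compactness argument will transfer the conclusion to nearby maps. Put $\tau=\pi(p)$.

\subsection{An affine model}

\begin{lemma}\label{l.model}
After an arbitrarily small perturbation of $f$, there are a smooth chart centred at $p$, defined near the square $Q=[-1,1]^2$, and a linear map $L(x,y)=(\sigma x,\lambda y)$ with $0<|\sigma|<1<|\lambda|$, such that:
\begin{enumerate}
\item $f^\tau=L$ on $Q\cap L^{-1}(Q)$, the sets $f^j(Q)$ with $0\le j<\tau$ are pairwise disjoint, and their union has measure less than $\eps$;
\item each stable branch contains a chosen gate. If a chosen gate is homoclinic and $(c,0)\in\interior Q$ is on its orbit, there are $\ell_c\ge1$, $\alpha_c,\beta_c\ne0$ and $0<|y_c|<1$ such that, for $(\xi,y)$ near $0$,
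\begin{equation}\label{e.affine}
f^{-\ell_c}(c+\xi,y)=(\alpha_c\xi,\ y_c+\beta_cy).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
A small local perturbation makes $f^\tau$ equal to its linear part $L$ near $p$, in a smooth chart which diagonalises $Df^\tau(p)$. Choose a gate on each stable branch. If $\sigma<0$, choose the two gates on the same orbit.

On the orbit of a homoclinic gate, take points $u=(0,y_0)$ and $s=(x_0,0)=f^\ell(u)$ in the linear region. Transversality says that the lower right entry of $T=Df^\ell(u)$ is non-zero. Hence $T=T_+DT_-$, with $D$ diagonal and $T_+$, $T_-$ upper and lower unipotent. The derivative of the transition from $L^{-n}u$ to $L^ns$ is
\[L^nTL^n=(L^nT_+L^{-n})\,(L^nDL^n)\,(L^{-n}T_-L^n).\]
The outer factors tend to the identity, since their off-diagonal entries are $O(|\sigma/\lambda|^n)$. For large $n$ we cancel them by Franks' lemma \cite{Fr}, applied at the two ends of this orbit segment and preserving the homoclinic orbit. Another small local perturbation makes the transition equal to its affine part near $L^{-n}u$.

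Do this for each chosen homoclinic orbit. Then shrink and rescale the chart so that the sets $f^j(Q)$, $0\le j<\tau$, are small and miss the supports of these perturbations. Composing the transitions with powers of $L$ gives \eqref{e.affine}. A branch which had an outer gate still has one, and we choose it at the end.
\end{proof}

From now on $f$ is this model. Fix $\eta>0$ such that $f\circ\Phi\in\cU$ whenever $\Phi$ is a diffeomorphism supported in $Q$ for which the entries of $\Phi-\Id$ and of $D\Phi-\Id$ are bounded by $\eta$ in the chart.

\subsection{Choice of parameters}

\subsubsection{The vertical flow}
Both unstable branches meet the open invariant set $\cE(f)$. So there are compact intervals $J'\subset\interior J\subset J\subset(-1,1)$, with $0\in\interior J'$, such that
\[G=\overline{J\setminus J'}\qquad\text{satisfies}\qquad\{0\}\times G\subset\cE(f).\]
Take a smooth vector field on $\R$ which is non-negative, supported in $\interior J$ and positive on $J'$. After multiplying it by a large constant, its flow $\phi_t$ satisfies
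\begin{equation}\label{e.flow}
\phi_t(J')\subset G\qquad\text{for all }t\ge1.
\end{equation}
Fix $N\ge1$ such that $|\phi_t'-1|\le\eta$ for $0\le t\le1/N$.

\subsubsection{The fundamental domain}
If $\sigma>0$, take iterates $(c_-,0)$ and $(c_+,0)$ of the chosen gates with $c_-<0<c_+$, and set $\Delta=[c_-,\sigma c_-]\cup[\sigma c_+,c_+]$. If $\sigma<0$, take one with $c_+>0$ and set $\Delta=[\sigma^2c_+,c_+]$. We take these points so close to $0$ that $\sigma^{-N}\Delta\subset(-1,1)$. Put $d=\min_{x\in\Delta}|x|$.

Every non-zero real number is of the form $\sigma^jx$ with $x\in\Delta$ and $j\in\Z$, and
\begin{equation}\label{e.fund}
x\in\interior\Delta,\ j\ne0\quad\Longrightarrow\quad\sigma^jx\notin\Delta.
\end{equation}
Each $c\in\partial\Delta$ is called \emph{homoclinic} or \emph{outer}, according to the chosen gate on whose orbit $(c,0)$ lies. For outer $c$, fix $\ell_c$ with $f^{-\ell_c}(c,0)\notin\overline{U'}$. For homoclinic $c$ we have $\ell_c>N\tau$, since up to time $N\tau$ the backward orbit of $(c,0)$ meets $Q$ only on the horizontal axis.

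Let $W$ be an open set with $m(W)<\eps$ which contains $f^j(Q)$ for $0\le j<\tau$, and the points $f^{-j}(c,0)$ for $c\in\partial\Delta$ and $0\le j\le\ell_c$.

Choose $\rho>0$ so small that the squares $B_c=[c-\rho,c+\rho]\times[-\rho,\rho]$, $c\in\partial\Delta$, are disjoint, lie in $Q$, and satisfy the following.
\begin{enumerate}
\item[(a)] $f^{-j}(B_c)\subset W$ for $0\le j\le\ell_c$.
\item[(b)] If $c$ is outer, $f^{-\ell_c}(B_c)\cap\overline{U'}=\emptyset$.
\item[(c)] If $c$ is homoclinic, \eqref{e.affine} holds on $B_c$, with values in $Q$.
\item[(d)] If $(x,y)\in B_c$ and $x\in\interior\Delta$, then $f^{-j}(x,y)\notin\Delta\times[-\rho,\rho]$ for $0<j\le\ell_c$.
\end{enumerate}
Only (d) needs comment. If $f^{-j}(c,0)\notin\Delta\times\{0\}$, it holds by continuity. Otherwise $f^{-j}$ is a power of $L$ near $(c,0)$, and it follows from \eqref{e.fund}.

For homoclinic $c$, $(c+\xi,y)\in B_c$ and $i\ge0$ we obtain
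\begin{equation}\label{e.past}
f^{-\ell_c-i\tau}(c+\xi,y)=\big(\sigma^{-i}\alpha_c\xi,\ \lambda^{-i}(y_c+\beta_cy)\big),
\end{equation}
provided that $|\sigma^{-i}\alpha_c\xi|\le1$. In that case all the intermediate iterates lie in $W$.

\subsubsection{Bump functions}
Fix $\rho_0\in(0,\rho)$ with $|\alpha_c|\rho_0<d$ for all homoclinic $c$, and put $\rho_1=|\sigma|^N\rho_0/2$. Fix smooth functions $\chi_0,\theta:\R\to[0,1/N]$ such that:
\begin{itemize}
\item $\chi_0$ is supported in $\interior\Delta$, and equals $1/N$ at the points of $\Delta$ at distance at least $\rho_1$ from $\partial\Delta$;
\item $\theta$ has compact support in $\{0<|\xi|<\rho_0\}$, and equals $1/N$ on $\{\rho_1\le|\xi|\le\rho_0/2\}$.
\end{itemize}

\subsubsection{The strip}
For a large integer $k$, to be fixed below, let
\[J_k=\lambda^{-k}J\subset[-\rho,\rho]\qquad\text{and}\qquad R=\Delta\times J_k.\]

\begin{lemma}\label{l.gap}
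If $k$ is large, every $(x,y)\in R$ with $\lambda^ky\in G$ belongs to $\cE(f)$. If moreover $x\in\interior\Delta$, its forward orbit never returns to $R$.
\end{lemma}

\begin{proof}
Let $K\subset\cE(f)$ be a compact neighbourhood of $\{0\}\times G$. Its forward iterates lie in the union of $\overline U$ and finitely many of them, which is a compact subset of $\cE(f)$. This compact set misses $\Delta\times\{0\}\subset W^s(p)$, so it misses $R$ for large $k$. For large $k$ we also have $f^{k\tau}(x,y)=(\sigma^kx,\lambda^ky)\in K$. Before that time the orbit meets $Q$ only at the points $(\sigma^jx,\lambda^jy)$, and \eqref{e.fund} applies.
\end{proof}

Given $k$, choose $\nu\in(0,d)$ with $[-\nu,\nu]\subset J_k$, and let $V=(-\nu,\nu)^2$. By \eqref{e.past}, applied with an $i$ such that $|\lambda|^{-i}<\nu$, there is $\delta\in(0,\rho_1)$ with the following property:
\begin{equation}\label{e.protect}
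\parbox{0.8\textwidth}{if $(x,y)\in R$ and $x$ is within $\delta$ of a homoclinic endpoint, then the backward orbit of $(x,y)$ enters $V$ before leaving $W$.}
\end{equation}
Finally, fix $i_*$ with $|\sigma|^{-i_*}\delta\ge\rho_0$. Only $\nu$, $\delta$ and $i_*$ depend on $k$.

\subsection{Description of the perturbation}
A \emph{push} is one of the following finitely many pairs $(n,\chi)$, made of a time $n\ge1$ and a function $\chi$ on $\Delta$:
\begin{enumerate}
\item[(I)] $n=j\tau$ and $\chi=\chi_0$, where $1\le j\le N$;
\item[(II)] $n=\ell_c+i\tau$ and $\chi(x)=\theta(\sigma^{-i}(x-c))$, where $c$ is a homoclinic endpoint and $0\le i\le i_*$.
\end{enumerate}
In both cases $\chi$ has compact support in $\interior\Delta$. The \emph{box} of the push is the compact set $f^{-n}(\supp\chi\times J_k)$.

\begin{lemma}\label{l.boxes}
The pushes have the following properties.
\begin{enumerate}
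\item On $\supp\chi\times J_k$, the map $f^{-n}$ is affine with diagonal linear part and takes values in $Q$. The orbit of a point of the box first meets $R$ at time $n$, and stays in $W$ until then.
\item The boxes are pairwise disjoint.
\item If $x\in\Delta$ is at distance more than $\delta$ from the homoclinic endpoints and more than $\rho$ from the outer ones, then $\sum_{(n,\chi)}\chi(x)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For type (I), item (1) follows from \eqref{e.fund} and $\sigma^{-N}\Delta\subset(-1,1)$. For type (II), the first $\ell_c$ backward iterates are handled by (a), (c) and (d). The later ones meet $Q$ only at the points given by \eqref{e.past} for $0\le i'\le i$. Their abscissa has modulus at most $|\alpha_c|\rho_0<d$, so they are not in $R$.

By (1), boxes with different times are disjoint. Since $\ell_c>N\tau$ for homoclinic $c$, two distinct pushes with the same time are of type (II), with different endpoints. Their functions then have disjoint supports. This proves (2).

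If $x$ is at distance at least $\rho_1$ from $\partial\Delta$, the $N$ pushes of type (I) contribute $1$ to the sum in (3). Otherwise $x=c+\xi$, with $c$ homoclinic and $\delta<|\xi|<\rho_1$. At least $N$ of the numbers $|\sigma^{-i}\xi|$ lie in $[\rho_1,\rho_0/2]$, and the corresponding $i$ satisfy $0\le i\le i_*$. These pushes of type (II) contribute at least $1$.
\end{proof}

For a push $(n,\chi)$, let
\[\Psi_\chi(x,y)=\big(x,\ \lambda^{-k}\phi_{\chi(x)}(\lambda^ky)\big).\]
Extending $\chi$ by zero, this is a smooth diffeomorphism of the plane supported in $\supp\chi\times J_k$. We define
\[\Phi=f^{-n}\circ\Psi_\chi\circ f^n\quad\text{on the box of each push }(n,\chi),\]
and $\Phi=\Id$ elsewhere. By Lemma~\ref{l.boxes}, $\Phi$ is a smooth diffeomorphism of $M$, supported in $Q$, which preserves each box.

\begin{lemma}\label{l.small}
If $k$ is large, $f\circ\Phi\in\cU$.
\end{lemma}

\begin{proof}
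On a box we have, in the chart,
\[\Phi(x',y')=\big(x',\ A\circ\phi_{\tilde\chi(x')}\circ A^{-1}(y')\big),\]
where $A$ is an affine map of the line. For type (I), the slope of $A$ is $\lambda^{-k-j}$ and $\tilde\chi(x')=\chi_0(\sigma^jx')$. For type (II), by \eqref{e.past}, the slope is $\beta_c\lambda^{-k-i}$ and $\tilde\chi(x')=\theta(x'/\alpha_c)$. The point is that the last function does not depend on $i$.

Thus the derivatives of the functions $\tilde\chi$ are bounded, and the slopes are $O(|\lambda|^{-k})$, uniformly in $k$ and $i_*$. The second coordinate $\Phi_2$ therefore satisfies
\[|\Phi_2-y'|+|\partial_{x'}\Phi_2|\le C|\lambda|^{-k},\]
with $C$ independent of $k$. Moreover $|\partial_{y'}\Phi_2-1|\le\eta$, since $0\le\tilde\chi\le1/N$.
\end{proof}

We now fix $k$ so that Lemmas~\ref{l.gap} and~\ref{l.small} hold.

\subsection{Dynamics after the first entry}
Let $\cT$ be the union of $R$, of $\overline V$ and of all the boxes. It is compact, and $\Phi$ is the identity outside it.

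\begin{lemma}\label{l.entry}
Let $0\le t\le\infty$ and let $(z_j)_{j\ge-t}$ be an orbit of $f$ contained in $\overline{U'}\setminus U$, with $z_{-t}\notin W$ if $t$ is finite. Assume that $z_0\in\cT$ and that $z_j\notin\interior\cT$ for $j<0$. Then $z_0\in\cE(f\circ\Phi)$.
\end{lemma}

\begin{proof}
By the assumption on $z_{-t}$, any backward orbit segment which starts at a term of the sequence and stays in $W$ consists of terms of the sequence. We use this repeatedly. Note also that no term of negative index lies in $V$.

\smallskip
\emph{Step 1: visits to $R$.} Suppose that $z_j=(x,y)\in R$ and that no earlier term lies in $V$. Since the orbit avoids $U$, Lemma~\ref{l.gap} gives $\lambda^ky\in J'$. By (a) and (b), $x$ is at distance more than $\rho$ from the outer endpoints. By \eqref{e.protect}, it is at distance more than $\delta$ from the homoclinic ones. In particular $z_j\in\interior R$. It follows that no term of negative index lies in $R$.

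\smallskip
\emph{Step 2: visits to $\overline V$.} Suppose that $z_j\in\overline V$. If its abscissa were zero, its whole backward orbit would stay in $W$. Then $t=\infty$ and terms of negative index would lie in $V$, which is impossible. So its abscissa is non-zero. Since $\nu<d$ and $[-\nu,\nu]\subset J_k$, iterating $L^{-1}$ leads to $R$ without leaving $Q$. Hence an earlier term lies in $R$.

By Steps 1 and 2, $z_0\notin\overline V$. So $z_0$ lies in $R$ or in a box, and there is a first index $n_0\ge0$ with $z_{n_0}=(x,y)\in R$. By Step 2, no earlier term lies in $V$. Step 1 and Lemma~\ref{l.boxes}(3) now give
\[x\in\interior\Delta,\qquad\lambda^ky\in J',\qquad s:=\sum_{(n,\chi)}\chi(x)\ge1.\]

\smallskip
\emph{Step 3: no push has been missed.} Let $(n,\chi)$ be a push with $\chi(x)>0$. By Lemma~\ref{l.boxes}(1), $f^{-n}(x,y)$ is the term $z_{n_0-n}$. It lies in the interior of the box, so $n\le n_0$.

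\smallskip
\emph{Step 4: the perturbed orbit.} Consider a point whose $f$-orbit first meets $R$ at a time $n\ge1$, at a point $(x,\tilde y)$. By Lemma~\ref{l.boxes}(1), it lies in a box if and only if there is a push $(n,\chi)$ with $x\in\supp\chi$. In that case its image under $\Phi$ first meets $R$ at the same time $n$, at the point $\Psi_\chi(x,\tilde y)$. Otherwise $\Phi$ fixes it. Applying this for $n=n_0,\dots,1$ and using Step 3, we get
\[(f\circ\Phi)^{n_0}(z_0)=\big(x,\ \lambda^{-k}\phi_s(\lambda^ky)\big).\]
By \eqref{e.flow} and Lemma~\ref{l.gap}, the forward $f$-orbit of this point enters $U$ and never returns to $R$. It therefore meets no box, so it is also an orbit of $f\circ\Phi$.
\end{proof}

\subsection{End of the proof}
We show that a small enough neighbourhood $\cV$ of $f$ satisfies Proposition~\ref{p.key}. By Lemma~\ref{l.small}, $g\circ\Phi\in\cU$ for $g$ near $f$. Suppose that there are diffeomorphisms $g_i\to f$ and points
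\[w_i\in\big(Z(g_i,p_{g_i})\cap U'\big)\setminus W\qquad\text{with}\qquad w_i\notin\cE(g_i\circ\Phi).\]
The forward $g_i$-orbit of $w_i$ stays in $U'\setminus U$. For large $i$ it meets $V$, because $p_{g_i}\in V$. Let $t_i$ be the first time at which it meets $\cT$. Up to that time it coincides with the orbit of $w_i$ under $g_i\circ\Phi$.

Passing to a subsequence, $t_i\to t\le\infty$ and $g_i^{t_i}(w_i)\to z_0$. The points $z_j=f^j(z_0)=\lim_i g_i^{t_i+j}(w_i)$, for $j\ge-t$, satisfy the assumptions of Lemma~\ref{l.entry}. So $(f\circ\Phi)^n(z_0)\in U$ for some $n$. Since $U$ is open, $(g_i\circ\Phi)^{t_i+n}(w_i)\in U$ for large $i$, a contradiction. \qed

\section{A smooth example: proof of Theorem~\ref{mt.example}}\label{s.example}

As in \cite{GGS}, it suffices to construct a compactly supported diffeomorphism of $\R^2$ and to transplant it through a chart. We write $\T=\R/\Z$, and $|\cdot|$ for Lebesgue measure.

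\subsection{A trap at a resonance}

\begin{lemma}\label{l.trap}
Let $0<a<h_*<a'<1$, $0<\kappa<1$ and $\epsilon>0$. Let $w$ and $\beta$ be smooth functions on $[a,a']$ such that $w(h_*)=0\ne w'(h_*)$, and $\beta$ is supported in $(a,a')$ and equals $1$ near $h_*$. On the annulus $\T\times[a,a']$ consider
\begin{equation}\label{e.trap}
\begin{aligned}
\dot\psi&=w(h)+\tfrac{\epsilon}{\pi}\beta'(h)\sin2\pi\psi,\\
\dot h&=-\epsilon\big(1+\kappa(h-h_*)+2\beta(h)\cos2\pi\psi\big).
\end{aligned}
\end{equation}
Let $T$ be the set of $\psi\in\T$ such that the forward trajectory of $(\psi,a')$ stays in the annulus. Then $T$ has non-empty interior and $|T|\le\kappa$.
\end{lemma}

\begin{proof}
Trajectories enter the annulus transversally through $h=a'$ and can leave it only through $h=a$. The divergence is constant, equal to $-\epsilon\kappa$. The flux through $h=a'$ is at least $\epsilon\,d\psi$. So the trajectories starting in $T\times\{a'\}$ sweep out an area of at least
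\[\epsilon|T|\int_0^\infty e^{-\epsilon\kappa s}\,ds=|T|/\kappa.\]
The annulus has area less than $1$, hence $|T|\le\kappa$.

The points $(\pm1/3,h_*)$ are equilibria. The linear part there has trace $-\epsilon\kappa$ and determinant $\mp4\pi\epsilon\,w'(h_*)\sin(2\pi/3)$, so one of them is a sink. Take a small disc in its basin. The backward flow expands area exponentially, so some backward trajectory from this disc leaves the annulus, necessarily through $h=a'$. The exit point and all nearby points of $\T\times\{a'\}$ converge to the sink.
\end{proof}

\subsection{The construction}
The function $h(x,y)=x^2/2-x^3/3-y^2/2$ is a first integral of the vector field $(y,\,x-x^2)$. The origin $O$ is a hyperbolic saddle, with a homoclinic loop bounding the open disc $D=\{x>0,\ h>0\}$. Multiply the field by a compactly supported smooth function equal to $1$ near $\overline D$, and call the result $X$.

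The disc $D$, minus the centre $(1,0)$, is filled with periodic orbits. It has smooth coordinates $(h,\theta)\in(0,1/6)\times\T$ in which $X=\omega(h)\,\partial_\theta$, where $\omega>0$ and $\omega(h)\to0$ as $h\to0$. The level sets of $h$ considered below are all taken inside $D$.

The diffeomorphism $f$ will be the time-one map, from $t=0$, of a $1$-periodic vector field
\[X+\sum_{n\ge0}\epsilon_nY^n_t.\]
We construct by induction levels $1/6>b_0>b_1>\cdots$, fields $Y^n$ supported in $\{b_{n+1}/2\le h\le b_n\}$, and numbers $\epsilon_n>0$. Each $\epsilon_n$ is chosen last, so small that $\|\epsilon_nY^n\|_{C^n}\le2^{-n}$ in the variables $(x,y,t)$. The series then converges in the $C^\infty$ topology.

To start, fix $b_0>b_1>0$ and let $Y^0=-v_0(h)\partial_h$, where $v_0\ge0$ is smooth and positive exactly on $(b_1/2,b_0)$. Put $A=\{b_1<h<b_0\}$. Let $(B_n)_{n\ge1}$ list a countable base of $D$, made of discs with closure in $D$, each repeated infinitely often.

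Suppose that $Y^0,\dots,Y^{n-1}$, their coefficients and $b_n$ are defined. They determine the dynamics in $\{h\ge b_n\}$, and we will have $\dot h<0$ on the level $b_n$. Let $P_n$ be the open set of points with $h>b_n$ whose trajectory, started at $t=0$, reaches this level. Recording the angle and the time of arrival defines a map $\Pi_n:P_n\to\T^2$, $z\mapsto(\theta,t)$. By transversality it is a local diffeomorphism. We make the following choices.
\begin{enumerate}
\item Choose $\kappa\in(0,1)$ so that $|A\cap\Pi_n^{-1}(S)|\le2^{-n-1}|A|$ for every Borel set $S\subset\T^2$ with $|S|\le\kappa$. This is possible by absolute continuity.
\item Choose $[a,a']\subset(0,b_n/2)$ on which $\omega'\ne0$, and put $b_{n+1}=a/2$.
\item Choose integers $r$ and $q\ge1$ with $r/q=\omega(h_*)$ for some $h_*\in(a,a')$. If $B_n\cap P_n\ne\emptyset$, take $q$ so large that the open set $\Pi_n(B_n\cap P_n)$ contains a closed segment of length $1/q$ in the $\theta$ direction.
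\end{enumerate}
Take $\beta$ as in Lemma~\ref{l.trap}. Take a smooth $v_n\ge0$ which is positive exactly on $(b_{n+1}/2,b_n)$ and equals $1+\kappa(h-h_*)$ on $[a,a']$. With $\psi=q\theta-rt\in\T$, define
\[Y^n_t=\frac{\beta'(h)\sin2\pi\psi}{\pi q}\,\partial_\theta-\big(v_n(h)+2\beta(h)\cos2\pi\psi\big)\,\partial_h.\]
This completes the induction. Note that $b_n\to0$.

\subsection{Description of the statistical basin}
Call $\{a\le h\le a'\}$ the $n$-th \emph{trap}. There, $Y^n$ is the only perturbation present, and the pair $(\psi,h)$ obeys \eqref{e.trap} with $w=q\omega-r$ and $\epsilon=\epsilon_n$. Let $T$ be the corresponding set of Lemma~\ref{l.trap}.

In $\{0<h<b_0\}$ and outside the traps, the field does not depend on $(\theta,t)$ and has $\dot h<0$. So the passage from level $b_n$ to level $a'$ acts on $(\theta,t)$ as a translation. Consequently, a point $z\in P_n$ fails to reach the level $b_{n+1}$ exactly when $\Pi_n(z)$ lies in
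\[S_n=\{(\theta,t)\in\T^2;\ q\theta-rt\in T+c_n\},\]
for some constant $c_n$. By Lemma~\ref{l.trap}, $|S_n|\le\kappa$. Moreover the interior of $S_n$ contains a level set of $q\theta-rt$, so it meets every closed segment of length $1/q$ in the $\theta$ direction.

The perturbation vanishes outside $D$, hence to infinite order on $\partial D$. So $O$ is a hyperbolic saddle of $f$, and $\delta_O$ is the only invariant probability on $\partial D$. The levels $b_n$ can only be crossed downwards. Thus a point of $D$ which reaches $b_n$ for all large $n$ has $h\to0$, and belongs to $\cB_f(\delta_O)$. Any other point of $D$ stays away from $\partial D$, and is not in the basin.

Every point of $A$ reaches the level $b_1$. By choice (1),
\[|A\setminus\cB_f(\delta_O)|\le\sum_{n\ge1}2^{-n-1}|A|=|A|/2,\]
so the basin has positive measure.

Given a disc $B$ of the base, take $n$ with $B_n=B\subset\{h>b_n\}$. If $B\cap P_n=\emptyset$, then $B$ misses the basin. Otherwise, by choice (3), $B\cap\Pi_n^{-1}(\interior S_n)$ is a non-empty open set which misses the basin. So the basin is nowhere dense in $D$. Outside $D$ the function $h$ is invariant, so there the basin lies in the nowhere dense set $\{h=0\}$. This proves Theorem~\ref{mt.example}. \qed

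\section{Higher dimensions}\label{s.higher}

Section~\ref{s.push} uses the dimension through the fact that $\Delta$ and $J$ have finite boundaries. The points of $\partial\Delta$ could be placed at gates, and those of $\partial J$ in the basin of $U$. If $W^s(p)$ or $W^u(p)$ has dimension at least two, the corresponding boundary is a sphere of positive dimension, and we do not know how to protect all of it. What we can say in general is obtained by localising the argument of \cite{Sa} and using Theorem~\ref{t.cyz}.

\begin{prop}\label{p.higher}
Let $M$ be a closed manifold of dimension at least two. For generic $f\in\dif^1(M)$, if $\delta_{O(p)}$ is physical, then $p$ lies in the closure of the set of sinks. In particular, if $f$ has finitely many sinks, they carry all its Dirac physical measures.
\end{prop}

\begin{proof}
Items (1) and (2) of Theorem~\ref{t.generic} hold in every dimension. We may also assume that $f$ is a continuity point of the lower semicontinuous map which assigns to a diffeomorphism the closure of its set of sinks. A source cannot carry a physical measure, so suppose that $p$ is a saddle. Points of its basin satisfy $\omega(x)\subset H(p)$. Since $W^s(O(p))$ is a null set, $H(p)\ne O(p)$.

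Let $F$ be the last bundle of the finest dominated splitting over $H(p)$. Then $|\det Df^{\pi(p)}(p)|_F|\le1$, by Theorem~\ref{t.cyz}, or by Lemma~\ref{l.jac} if the splitting is trivial. Shadowing in horseshoes gives periodic orbits $\gamma_n\subset H(p)$, with periods tending to infinity, which converge to $H(p)$ in the Hausdorff topology and whose Dirac measures converge to $\delta_{O(p)}$ (see \cite[Lemma 1.10]{BDP} and \cite{Sa}).

For such a sequence, Bochi and Bonatti \cite{BB} prove that, when $n$ is large, a perturbation which is as small as we wish and preserves $\gamma_n$ replaces the Lyapunov exponents of $\gamma_n$ in each bundle of the finest splitting by their mean. The largest exponent is then at most $o(1)$, and Franks' lemma turns $\gamma_n$ into a sink. So diffeomorphisms arbitrarily close to $f$ have sinks arbitrarily close to $p$, and continuity gives the result.
\end{proof}

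\end{document}
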